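\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}
\newcommand{\Sky}{\mathrm{Sky}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\db}{\bar\partial}
\newcommand{\head}[1]{\medskip\noindent{\it #1}\par\nopagebreak\smallskip}
\newcommand{\claim}[2]{\medskip\noindent{\bf #1.} {\it #2}\par\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\square$\par\medskip}

\title{The Lorentz-Invariant Sectors of the Non-Abelian Sky Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The gauge transformations on the sphere at infinity form the Sky group. Balachandran and Vaidya argued that Lorentz symmetry is spontaneously broken whenever this group acts non-trivially, in abelian and non-Abelian theories alike. We find the exact form of this criterion for invariant states. For a simple gauge group, a sector of Sky contains a smooth Lorentz-invariant state if and only if it belongs to one explicit family, labelled by an integer $k$ and a real number $\beta\geq|k|$. The state is then the exponential of the two-dimensional sigma-model action with coupling $\beta$ and Wess--Zumino level $k$. Factorization over disjoint regions of the sphere is not assumed. It is forced by Lorentz invariance and the non-Abelian commutation relations. The result extends to every compact connected gauge group.
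\end{abstract}

\section{Introduction}

It has long been known from the work of Fr\"ohlich, Morchio and Strocchi \cite{FMS} and of Buchholz \cite{Bu} that the electric flux at infinity breaks Lorentz symmetry in the charged sectors of QED. Balachandran and Vaidya \cite{BV} expressed this in terms of the Sky group of angle-dependent gauge transformations, with generators $Q(\chi)$, and extended the argument to non-Abelian theories. Their criterion is that Lorentz symmetry is broken as soon as $Q(\chi)|\cdot\rangle\neq0$ for an angle-dependent $\chi$.

For $U(1)$ the charges $Q(\chi)$ are numbers in each sector. For a simple gauge group they do not commute, and their only joint eigenvalue is zero, as Prabhu, Satishchandran and Wald have stressed \cite{PSW}. The flux then fluctuates within a sector, and the fluctuations can be Lorentz invariant although no single flux configuration is. One must find out in which sectors this happens. The available classifications of representations of gauge groups do not decide this. They assume norm continuity or a positive energy condition \cite{JN}, or else that the state factorizes over disjoint regions \cite{Ar}.

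In this paper we settle the question without such assumptions. We require only that the state be smooth, so that the correlation functions of the charges exist. Let $K$ be the gauge group. For $g:S^2\to K$, put $\rho=dg\,g^{-1}$ and
\begin{equation}
D(g)=\frac1{8\pi}\int_{S^2}(\rho\wedge*\rho),\qquad
\Gamma(g)=-\frac1{24\pi}\int_{B^3}(\rho\wedge[\rho\wedge\rho]).
\label{DG}
\end{equation}
The second expression is the Wess--Zumino term \cite{Wi}, computed from any extension of $g$ to the ball.

\claim{Theorem}{Let $K$ be compact, simple and simply connected. The smooth Lorentz-invariant states of Sky which belong to a single sector are exactly
\begin{equation}
\psi_{\beta,k}(g)=\exp\big(-\beta D(g)+ik\Gamma(g)\big),\qquad k\in\mathbb Z,\quad \beta\geq|k|.
\label{main}
\end{equation}
These are also exactly the smooth Lorentz-invariant pure phases. Their representations are irreducible and mutually inequivalent.}

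The case $\beta=0$ is the trivial representation, the only one allowed by the criterion of \cite{BV}. For $\beta>0$ the Lorentz group is implemented and has an invariant vector, although
\begin{equation}
\langle Q(\chi)^2\rangle=\frac{\beta}{4\pi}\int_{S^2}|\nabla\chi|^2
\label{var}
\end{equation}
is positive for every non-constant $\chi$. So the non-Abelian criterion has exceptions. The theorem lists all of them: no other sector contains a smooth invariant state.

The ingredients of (\ref{main}) are known. For $k=0$ these states give the energy representations of \cite{En}, whose conformal invariance in two dimensions is noted for instance in \cite{Ha}. Their irreducibility on surfaces was proved for large coupling in \cite{Irr}. Positivity for $k\neq0$ comes from the Polyakov--Wiegmann identity \cite{PW}, and the case $\beta=|k|$ is familiar from the quantization of Chern--Simons theory \cite{EMSS}. What is new is the converse: Lorentz invariance alone determines all correlation functions of the charges from two numbers.

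Section 2 fixes the definitions and recalls the abelian argument. In Section 3 we decompose the Hilbert space under the Lorentz group and compute one component of the vectors $Q(\chi_1)Q(\chi_2)\Omega$, where $\Omega$ is the invariant vector.

Section 4 shows that an average over small scales on the sphere picks out this component. In Section 5 we apply the average to operators. We find that the result transforms under Sky as a connection.

In Section 6 the connection is split into creation and annihilation parts. This gives a differential equation for the state, whose solution is (\ref{main}). Section 7 treats general compact groups, and Section 8 discusses the scope of the result.

\section{The Sky Group and its Sectors}

Until Section 7, $K$ is as in the theorem, with Lie algebra $\kk$. The invariant form $(\cdot,\cdot)$ on $\kk$ gives the long roots squared length 2, so that it is $-{\rm Tr}$ for $SU(n)$. We extend it complex bilinearly. In an orthonormal basis,
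\begin{equation}
[t^a,t^b]=f^{abc}t^c,\qquad f^{abc}f^{abd}=C_A\delta^{cd},\quad C_A>0 .
\end{equation}

The group $\Sky=C^\infty(S^2,K)$ is connected, since $\pi_2(K)=0$. Around a closed loop in Sky, $\Gamma$ changes by an integer multiple of $2\pi$, and every multiple occurs. We take $S^2=\CC\cup\{\infty\}$ to be the celestial sphere, as in \cite{St,PSW}. The Lorentz group $\LL=PSL(2,\CC)$ acts on it by M\"obius maps.

\head{States and sectors}

A state is a continuous positive definite function $\psi$ on Sky with $\psi(1)=1$. The GNS construction gives a separable Hilbert space $\HH$, a representation $U$ and a cyclic vector $\Omega$ with $\psi(g)=\langle\Omega,U(g)\Omega\rangle$. Scalar products are antilinear in the first entry.

The state is {\it smooth} if $g\mapsto U(g)\Omega$ is $C^\infty$, which is equivalent to smoothness of $\psi$ \cite{Ne}. We write $U(e^\chi)=e^{X(\chi)}$, so that $X=iQ$. We extend $X$ complex linearly and put $X^a(\varphi)=X(t^a\varphi)$. Then
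\begin{equation}
[X(\chi),X(\chi')]=X([\chi,\chi']),\qquad X(\chi)^*=-X(\bar\chi)
\end{equation}
on smooth vectors.

The state belongs to a single {\it sector} if the von Neumann algebra $U(\Sky)''$ has trivial centre. This says that every Sky-invariant function of the charges has a definite value.

If $\psi$ is Lorentz invariant, $T(\Lambda)U(g)\Omega=U(g\circ\Lambda^{-1})\Omega$ defines a unitary representation of $\LL$. We call $\psi$ a {\it pure phase} if the multiples of $\Omega$ are the only $T$-invariant vectors. For a smooth state, the vectors $U(g)X(\chi_1)\cdots X(\chi_n)\Omega$ depend smoothly on all their arguments. In particular they are smooth vectors for $T$.

\head{The abelian argument}

There is no non-zero Lorentz-invariant continuous linear functional on $C^\infty(S^2)$. Rotation invariance makes such a functional a multiple of the round measure, and boosts do not preserve that measure.

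For the gauge group $U(1)$, Sky acts in a sector by scalars $e^{i\sigma(\chi)}$, where $\sigma$ is the flux. Invariance therefore gives $\sigma=0$. This is the argument of \cite{Bu,BV}.

In the non-Abelian case the same fact gives a first piece of information. Let $\psi$ be smooth and invariant, as it will be from now on. The vector $X^a(1)\Omega$ is Lorentz invariant, so $\varphi\mapsto\langle X^a(1)\Omega,X^a(\varphi)\Omega\rangle$ is an invariant functional and vanishes. Taking $\varphi=1$ gives
\begin{equation}
X^a(1)\Omega=0 .
\label{singlet}
\end{equation}
Thus $\Omega$ is a singlet of the constant gauge transformations.

\section{The Lorentz Group on Sky States}

Let $T(x,\lambda)$ represent the map $z\mapsto x+\lambda z$. A vector has {\it spin} $s$ if $T(0,e^{i\theta})$ multiplies it by $e^{is\theta}$. A {\it multiplet} is a family $\xi^a$ which transforms like $t^a$ under constant gauge transformations. We use both words for operators too, with the action by conjugation.

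Let $L_n$ and $\bar L_n$, $n=0,\pm1$, be the generators which act on functions as $z^{n+1}\partial$ and $\bar z^{n+1}\db$. Then $L_n^*=-\bar L_n$. The Casimir operators are
\begin{equation}
{\cal C}=L_0^2+L_0-L_{-1}L_1,\qquad \bar{\cal C}=\bar L_0^2+\bar L_0-\bar L_{-1}\bar L_1={\cal C}^* .
\end{equation}
Both vanish on functions on $S^2$. We need two standard facts about unitary representations of $\LL$.

\begin{itemize}
\item[(a)] If there is no invariant vector, all matrix elements tend to zero at infinity \cite{HM}. In particular, a vector fixed by the translations $T(x,1)$ is Lorentz invariant.
\item[(b)] Every representation on a separable space is a direct integral of irreducible ones. In each of these, $\cal C$ is a number $q$. By the Gelfand--Naimark classification \cite{Kn}, $q=0$ in just two cases. One is the trivial representation. The other acts on functions on $S^2$ modulo constants, with $\|V\|^2=\int|\db V|^2d^2z=\int|\partial V|^2d^2z$.
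\end{itemize}

Accordingly $\HH=\HH_0\oplus\HH_1\oplus\HH_2$, with projectors $P_0,P_1,P_2$. Here $\HH_0$ consists of the invariant vectors, and $q\neq0$ almost everywhere in $\HH_2$. The space $\HH_1$ consists of functions on $S^2$, modulo constants, with values in a multiplicity space $\KK$. Constant gauge transformations act on $\KK$.

The smooth vectors of $\HH_1$ are the smooth functions. So whenever $P_1\xi$ is smooth we can define $c_\pm(\xi)\in\KK$ by
\begin{equation}
(P_1\xi)(z)={\rm const}+\frac{c_+(\xi)}{\pi z}+\frac{c_-(\xi)}{\pi\bar z}+O(|z|^{-2}),\qquad z\to\infty .
\end{equation}

On the sphere, $\db$ maps smooth functions modulo constants bijectively onto smooth $(0,1)$-forms, and similarly for $\partial$. For a multiplet $u$ in $\KK$ and $\gamma\in C_c^\infty(\CC,\kk_\CC)$, put
\begin{equation}
J_+(\gamma,u)=\db^{-1}(\gamma^au^a),\qquad J_-(\gamma,u)=\partial^{-1}(\gamma^au^a).
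\end{equation}
These are Cauchy integrals, so
\begin{equation}
c_\pm\big(J_\pm(\gamma,u)\big)=u^a\int\gamma^a\,d^2z,\qquad c_\mp\big(J_\pm(\gamma,u)\big)=0 .
\label{cJ}
\end{equation}

\head{The product of two charges}

Define
\begin{equation}
W^c(\varphi_1,\varphi_2)=f^{abc}X^a(\varphi_1)X^b(\varphi_2).
\end{equation}

\claim{Lemma 1}{There are multiplets $\kappa_\pm$ in $\KK$ with the following property. For a smooth $\kk_\CC$-valued one-form $\alpha$ on $S^2$, put
\begin{equation}
j(\alpha)=\db^{-1}(\alpha^a_{\bar z}\kappa_+^a)+\partial^{-1}(\alpha^a_z\kappa_-^a).
\end{equation}
Then
\begin{equation}
P_1W^c(\varphi_1,\varphi_2)\Omega=C_A\,j(t^c\varphi_1d\varphi_2),\qquad X(\chi)\Omega=j(d\chi).
\label{three}
\end{equation}}

This is a uniqueness statement for invariant trilinear forms, of the kind studied in \cite{Lo}. We prove the case we need directly.

\medskip
\pf Take the component of $P_1W^c(\varphi_1,\varphi_2)\Omega$ along any vector of $\KK$. It is a smooth function $V(\varphi_1,\varphi_2)$ modulo constants. The map $V$ is bilinear, continuous and Lorentz covariant, and $V(\varphi_1,1)=0$ by (\ref{singlet}). We show that any such map is a linear combination of
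\begin{equation}
V_+=\db^{-1}(\varphi_1\db\varphi_2),\qquad V_-=\partial^{-1}(\varphi_1\partial\varphi_2).
\end{equation}

Let $w=1/z$, and let $\tau(\varphi_1,\varphi_2)$ be the value of $\partial_wV$ at $w=0$. Since $\LL$ is transitive on the sphere, $\tau$ determines $\partial V$ everywhere, and hence $V$. By the kernel theorem, $\tau$ is a distribution on $S^2\times S^2$. It is invariant under translations of $z$, and it is multiplied by $\lambda$ under $\varphi_i(z)\to\varphi_i(z/\lambda)$, $\lambda\in\CC^*$.

On $\CC\times\CC$, $\tau$ is thus a convolution kernel whose Fourier transform is homogeneous of degree one with a prescribed angular dependence. This makes it a multiple of $\int\varphi_1\db\varphi_2\,d^2z$. After subtracting a multiple of $V_+$, we may assume that $\tau$ vanishes on $\CC\times\CC$.

On $S^2\times\CC$ it is then a finite sum of terms $\partial_w^i\db_w^{\,l}\varphi_1|_{w=0}\;\sigma_{il}(\varphi_2)$. A translation acts by $w\to w/(1+xw)$, and so changes a derivative at $w=0$ only by derivatives of lower order. The $\sigma_{il}$ with the largest $i+l$ are therefore translation invariant, that is, multiples of $\int\varphi_2\,d^2z$. Such a term scales by $\lambda^{i+1}\bar\lambda^{l+1}$ rather than by $\lambda$, and must vanish. Hence $\tau=0$ on $S^2\times\CC$, and likewise on $\CC\times S^2$.

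Now $\tau$ is supported at $(\infty,\infty)$. Scaling allows only $\varphi_1\partial_w\varphi_2$ and $\varphi_2\partial_w\varphi_1$ at $w=0$. The second is excluded by $V(\varphi_1,1)=0$, and the first belongs to $V_-$.

The maps $V_\pm$ are linearly independent. So their coefficients define unique vectors $C_A\kappa_\pm^c$ of $\KK$, and uniqueness makes them multiplets. This is the first formula in (\ref{three}).

By (\ref{singlet}), $W^c(1,\varphi)\Omega=C_AX^c(\varphi)\Omega$, so $P_1X(\chi)\Omega=j(d\chi)$. The Casimir operators annihilate $X(\chi)\Omega$, so $P_2X(\chi)\Omega=0$. Also $P_0X(\chi)\Omega=0$, as its components are invariant functionals of $\chi$. \done

Note that $\|j(\alpha)\|\leq{\rm const}\,\|\alpha\|_{L^2}$.

\head{A sector is a pure phase}

Let $\Sky_c$ consist of the maps equal to 1 near $\infty$, and let $g_x$ be the translate of $g$ by $x$.

\claim{Lemma 2}{$U(\Sky_c)$ is strongly dense in $U(\Sky)$. For $g\in\Sky_c$, $U(g_x)$ converges weakly as $x\to\infty$ to a central element $Z(g)$ of $U(\Sky)''$, and $Z(g)\Omega=P_0U(g)\Omega$. In particular, if $\psi$ belongs to a single sector, it is a pure phase.}

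\pf Choose cut-off functions $0\leq\vartheta_n\leq1$, equal to 1 near $\infty$, with supports shrinking to $\infty$ and $\int|\nabla\vartheta_n|^2\to0$. Logarithmic cut-offs have these properties.

Any $g\in\Sky$ equals $e^\eta e^{\eta'}$ near $\infty$ for some smooth $\eta,\eta'$. Put $h_n=e^{\vartheta_n\eta}e^{\vartheta_n\eta'}$. By (\ref{three}),
\begin{equation}
\|U(h_n)\Omega-\Omega\|\leq\|X(\vartheta_n\eta)\Omega\|+\|X(\vartheta_n\eta')\Omega\|\to0 .
\end{equation}
Since $gh_n^{-1}\in\Sky_c$, the vectors $U(\Sky_c)\Omega$ are total. Each element of $\Sky_c$ commutes with $h_n$ for large $n$. So $U(h_n)\to1$ and $U(gh_n^{-1})\to U(g)$ strongly.

For $g,g'\in\Sky_c$ and large $|x|$ we have $U(g_x)U(g')\Omega=U(g')T(x,1)U(g)\Omega$. By (a), this tends weakly to $U(g')P_0U(g)\Omega$. Thus $Z(g)$ exists. It commutes with $U(\Sky_c)$ and is therefore central. In a sector it is a scalar, and then $P_0$ maps a total set into $\CC\Omega$. \done

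From here until the last part of Section 6, we assume that $\psi$ is a pure phase.

\section{Averaging over Small Scales}

For a vector $\xi$ and $\varphi\in C_c^\infty(\CC)$, define
\begin{equation}
\xi_N(\varphi)=\frac1N\int_{e^{-N}}^1\frac{dr}{r}\;\frac1r\int d^2x\,\varphi(x)\,T(x,r)\xi .
\label{avg}
\end{equation}
The inner integral has the normalization of a fluctuation operator in statistical mechanics \cite{GVV}. The outer one averages it over $\log r$. No decay of correlations is assumed here, so convergence must come from representation theory.

\claim{Lemma 3}{If $\xi$ is a smooth vector of spin $1$, then $\xi_N(\varphi)\to\db^{-1}\big(\varphi\,c_+(\xi)\big)$ in norm as $N\to\infty$. For spin $-1$ the limit is $\partial^{-1}\big(\varphi\,c_-(\xi)\big)$.}

\pf The two cases are symmetric, so we take spin 1. Then $P_0\xi=0$ and $c_-(\xi)=0$.

For $V=P_1\xi$, the function $\db V$ is integrable, with integral $c_+(\xi)$. Applying $\db$ to $r^{-1}\int d^2x\,\varphi(x)T(x,r)V$ gives the convolution of $\varphi$ with $r^{-2}(\db V)(z/r)$. This tends to $\varphi\,c_+(\xi)$ in $L^2$ as $r\to0$, which is the stated limit.

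It remains to show that the limit is zero on $\HH_2$. Let $\|\xi\|_n^2$ be the sum of the squared norms of the vectors obtained from $\xi$ by at most $n$ generators. We write $\lesssim$ for inequalities up to a universal constant. It is enough to prove, in each irreducible representation with $q\neq0$, that
\begin{equation}
\|\xi_N(\varphi)\|\lesssim\|\varphi\|_{L^2}\|\xi\|_3,\qquad \xi_N(\varphi)\to0 .
\label{goal}
\end{equation}
Dominated convergence in the direct integral then finishes the proof.

By (a), such a representation has no translation-invariant vector. Mackey's imprimitivity theorem \cite{Ma} then realizes it on square integrable functions of a momentum $p\in\CC$, with values in some Hilbert space, so that
\begin{equation}
(T(x,\lambda)\xi)(p)=e^{-ip\cdot x}\,|\lambda|\,\xi(\bar\lambda p).
\end{equation}
Put $p=e^{-t+i\theta}$. A vector of spin $s$ has the form $\xi(p)=e^{-is\theta}F_\xi(t)$, and
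\begin{equation}
\|\xi\|^2=2\pi\int\|F_\xi(t)\|^2e^{-2t}dt .
\end{equation}
On $F=F_\xi$, the operators $L_0$ and $\bar L_0$ act as $\frac12(\partial_t-1-s)$ and $\frac12(\partial_t-1+s)$. The operators $L_{-1}$ and $\bar L_{-1}$ are multiplications by functions of modulus $e^{-t}/2$. The equations ${\cal C}\xi=q\xi$ and $\bar{\cal C}\xi=\bar q\xi$ therefore read
\begin{align}
\big((\partial_t-s)^2-1-4q\big)F&=R_1, & \|R_1(t)\|&=2e^{-t}\|F_{L_1\xi}(t)\|,\label{ode1}\\
\big((\partial_t+s)^2-1-4\bar q\big)F&=R_2, & \|R_2(t)\|&=2e^{-t}\|F_{\bar L_1\xi}(t)\|.\label{ode2}
\end{align}
In particular the $L^2(dt)$ norms of $R_1$ and $R_2$ are $\lesssim\|\xi\|_1$. The Sobolev inequality for $e^{-t}F$ gives $\|F(t)\|\lesssim\|\xi\|_1$ for $t\leq0$, and $\|F'(0)\|\lesssim\|\xi\|_2$.

Subtracting (\ref{ode1}) from (\ref{ode2}) gives $4sF'+4(q-\bar q)F=R_2-R_1$. Since $q-\bar q$ is imaginary, it does not contribute to the derivative of $\|F\|$. For any $s\neq0$, the Schwarz inequality thus yields
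\begin{equation}
\|F(t)\|\lesssim(1+\sqrt t\,)\|\xi\|_1,\qquad t\geq0 .
\label{crude}
\end{equation}

Now let $s=1$. The vector $\bar L_1\xi$ has spin 2, so (\ref{crude}) applies to it, and $\int_0^\infty\|R_2\|\,dt\lesssim\|\xi\|_2$. Equation (\ref{ode2}) factorizes as
\begin{equation}
Y'=\mu_-Y+R_2,\qquad Y=F'-\mu_+F,\qquad \mu_\pm=-1\pm\sqrt{1+4\bar q},
\end{equation}
with ${\rm Re}\,\mu_-\leq-1$. We have $|\mu_+|\lesssim1+|q|$ and $|q|\,\|\xi\|_1=\|{\cal C}\xi\|_1\lesssim\|\xi\|_3$. Hence $\|Y(0)\|\lesssim\|\xi\|_3$, and then $\int_0^\infty\|Y\|\,dt\lesssim\|\xi\|_3$.

Solving for $F$ on $t\geq0$, we get
\begin{equation}
F(t)=\begin{cases}
e^{\mu_+t}F(0)+\int_0^te^{\mu_+(t-t')}Y(t')\,dt' & {\rm if\ \ Re}\,\mu_+\leq0,\\[1ex]
-\int_t^\infty e^{\mu_+(t-t')}Y(t')\,dt' & {\rm if\ \ Re}\,\mu_+>0 .
\end{cases}
\end{equation}
In the second case the growing solution is excluded by (\ref{crude}). In both cases $\sup_t\|F(t)\|\lesssim\|\xi\|_3$.

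Finally, $q\neq0$ implies $\mu_+\neq0$, and $\mu_+\int_0^tF=F(t)-F(0)-\int_0^tY$ is bounded for $t\geq0$. So the mean of $F$ over $[t,t+N]$ tends to zero for each $t$. Since
\begin{equation}
\xi_N(\varphi)(p)=\hat\varphi(p)\,e^{-i\theta}\,\frac1N\int_t^{t+N}F(t')\,dt',
\end{equation}
both parts of (\ref{goal}) follow. \done

\section{The Sky Builds a Connection}

We call an operator {\it local} if it is a finite sum of integrals, over compact families, of products $U(g)X(\chi_1)\cdots X(\chi_n)$, with all of $g,\chi_i$ supported in one disc in $\CC$. Locality here refers to the sphere at infinity. Local operators preserve the smooth vectors of $U$ and form a $*$-algebra. If $A$ is local, $A\Omega$ is smooth for $T$.

For a local multiplet $A^a$ and $\gamma\in C_c^\infty(\CC,\kk_\CC)$, define the local operator
\begin{equation}
A_N(\gamma)=\frac1N\int_{e^{-N}}^1\frac{dr}{r^2}\int d^2x\,\gamma^a(x)\,T(x,r)A^aT(x,r)^{-1}.
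\end{equation}

\claim{Lemma 4}{Let $A$ be a local multiplet of spin $1$, and put $u^a=c_+(A^a\Omega)$. There is a number $m$ such that, for all $\gamma$ and all $g\in\Sky$,
\begin{equation}
\lim_{N\to\infty}A_N(\gamma)U(g)\Omega=U(g)\Big[J_+(\Ad_g^{-1}\gamma,u)+m\int(\gamma,\rho_z)\,d^2z\;\Omega\Big]
\label{cov}
\end{equation}
in norm, where $\rho=dg\,g^{-1}$. For spin $-1$ the same holds with $c_-$, $J_-$ and $\rho_{\bar z}$.}

The two terms in (\ref{cov}) are the rotation and the inhomogeneous shift of a connection.

\medskip
\pf Put $h(y)=g(x+ry)$. Then
\begin{equation}
U(g)^*T(x,r)A^aT(x,r)^{-1}U(g)\Omega=T(x,r)\,U(h)^*A^aU(h)\Omega .
\end{equation}
Only the restriction of $h$ to a disc containing the support of $A$ matters. There, for small $r$, we have $h=e^\eta g(x)$ with
\begin{equation}
\eta(y)=r\big(y\rho_z(x)+\bar y\rho_{\bar z}(x)\big)+O(r^2).
\end{equation}
Multiply $\eta$ by a fixed radial cut-off equal to 1 on that disc. The cut-off is understood below. The vector $U(h)^*A^aU(h)\Omega$ is then a smooth function of $(x,r)$, including $r=0$. Taylor's formula and (\ref{singlet}) give
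\begin{equation}
\gamma^a(x)\,U(h)^*A^aU(h)\Omega=(\Ad_{g}^{-1}\gamma)^a(x)\,A^a\Omega+r\,\zeta(x)+O(r^2),
\label{taylor}
\end{equation}
uniformly in $x$, where
\begin{equation}
\zeta(x)=\gamma^a(x)\,U(g(x))^*\big[A^a,X\big(y\rho_z(x)+\bar y\rho_{\bar z}(x)\big)\big]\Omega .
\end{equation}

We apply $r^{-1}\int d^2x\,T(x,r)$ to (\ref{taylor}) and average over $\log r$. By Lemma 3, the first term tends to $J_+(\Ad_g^{-1}\gamma,u)$. The remainder contributes $O(r)$ before averaging and so drops out.

The vectors $\zeta(x)$ lie in a fixed finite-dimensional space. So $\zeta(x)$ is a finite sum of terms $\varphi(x)\zeta_0$ with $\varphi\in C_c^\infty(\CC)$. If $\Pi$ is the momentum operator of the translations,
\begin{equation}
\int d^2x\,\varphi(x)T(x,r)\zeta_0=T(0,r)\,\hat\varphi(\Pi/r)\,\zeta_0 .
\end{equation}
As $r\to0$, $\hat\varphi(\Pi/r)$ tends strongly to $\int\varphi$ times the projector on translation-invariant vectors. By (a) and the pure phase property, this is the projector on $\Omega$. The second term of (\ref{taylor}) therefore contributes $\Omega\int\langle\Omega,\zeta(x)\rangle\,d^2x$.

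In $\langle\Omega,\zeta(x)\rangle$, the term with $\bar y$ has total spin 2 and vanishes. Since $\kk$ is simple, $K$-invariance gives $\langle\Omega,[A^a,X^b(y)]\Omega\rangle=m\delta^{ab}$. This proves (\ref{cov}). \done

\head{Admissible pairs}

Let $B$ be a bounded operator commuting with $U(\Sky)$, and write
\begin{equation}
\psi_B(g)=\langle\Omega,BU(g)\Omega\rangle .
\end{equation}
Take the scalar product of $B^*\Omega$ with (\ref{cov}), and move $A_N(\gamma)$ to the left. The adjoints $A^{a*}$ form a multiplet of spin $-1$, to which Lemma 3 applies. With $v^a=c_-(A^{a*}\Omega)$ we get
\begin{equation}
\langle J_-(\bar\gamma,v),BU(g)\Omega\rangle
=\langle\Omega,BU(g)J_+(\Ad_g^{-1}\gamma,u)\rangle+m\,\psi_B(g)\int(\gamma,\rho_z)\,d^2z .
\label{ward}
\end{equation}

We call a pair $(u,v)$ of multiplets in $\KK$ {\it admissible} if, for some $m$, (\ref{ward}) holds for all $\gamma$, $g$ and $B$. Admissible pairs form a real vector space. It is closed: for $B=1$ and any $g,\gamma$ with $\psi(g)\int(\gamma,\rho_z)\neq0$, equation (\ref{ward}) determines $m$ as a continuous function of $(u,v)$.

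\claim{Lemma 5}{Let $A_n^a$ be local operators supported in a fixed disc, with $A_n^a\Omega\to\xi^a$ and $A_n^{a*}\Omega\to\xi'^a$ in norm. Suppose that $\xi$ and $\xi'$ are multiplets of spins $1$ and $-1$, and that $P_1\xi^a$ and $P_1\xi'^a$ are smooth. Then $(c_+(\xi),c_-(\xi'))$ is admissible.}

\pf By averaging over $K$ and over rotations, we may assume that each $A_n$ is a multiplet of spin 1. This does not change the limits.

Let $\nu$ be a smooth probability density on $\LL$, supported near the identity and invariant under conjugation by the rotations $z\to e^{i\theta}z$. Put $T(\nu)=\int\nu(\Lambda)T(\Lambda)\,d\Lambda$. The operators $\int\nu(\Lambda)T(\Lambda)A_n^aT(\Lambda)^{-1}d\Lambda$ again form local multiplets of spin 1. Hence the pairs
\begin{equation}
\big(c_+(T(\nu)A_n\Omega),\;c_-(T(\nu)A_n^*\Omega)\big)
\end{equation}
are admissible. The maps $c_\pm\circ T(\nu)$ are norm continuous, so we may let $n\to\infty$. Then let the support of $\nu$ shrink to the identity. As $P_1\xi$ and $P_1\xi'$ are smooth, $T(\nu)P_1\xi$ and $T(\nu)P_1\xi'$ converge to them in $C^\infty$. Closedness gives the result. \done

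\section{The Connection Fixes the State}

An admissible pair with one vanishing entry corresponds to a pure creation or annihilation field. For such a pair, (\ref{ward}) evaluates a matrix element of $U(g)$ in terms of $\psi_B(g)$ itself. We now produce the pairs we need.

\claim{Lemma 6}{The pairs $(\kappa_+,0)$ and $(0,\kappa_-)$ are admissible.}

\pf Fix a real radial $\varphi\in C_c^\infty(\CC)$ with $\int\varphi^2d^2z=2/C_A$. Partial integration gives
\begin{equation}
C_A\int\varphi\,\db(\bar z\varphi)=C_A\int\varphi\,\partial(z\varphi)=-C_A\int z\varphi\,\partial\varphi=1 .
\label{norm}
\end{equation}
The multiplet $A^c=W^c(\varphi,\bar z\varphi)$ is local and has spin 1, and $A^{c*}=-W^c(z\varphi,\varphi)$. By (\ref{cJ}), (\ref{three}) and (\ref{norm}),
\begin{equation}
c_+(A^c\Omega)=\kappa_+^c,\qquad c_-(A^{c*}\Omega)=\kappa_-^c .
\end{equation}
So $(\kappa_+,\kappa_-)$ is admissible.

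For a compactly supported one-form $\alpha$, put
\begin{equation}
\Phi_N(\alpha)=A_N(\alpha_{\bar z})+(A^*)_N(\alpha_z).
\end{equation}
Then $\Phi_N(\alpha)^*=\Phi_N(\bar\alpha)$. By Lemma 4,
\begin{equation}
\Phi_N(\alpha)U(g)\Omega\to U(g)\big[j(\Ad_g^{-1}\alpha)+\ell(\alpha,\rho)\,\Omega\big],
\label{phi}
\end{equation}
where $\ell(\alpha,\rho)=\int[m(\alpha_{\bar z},\rho_z)+m'(\alpha_z,\rho_{\bar z})]\,d^2z$ for some constants $m,m'$.

Put $\alpha^b=t^b\,d(\bar z\varphi)$ and $g_a=\exp(\varepsilon\varphi t^a)$, and consider
\begin{equation}
E^c=\frac1\varepsilon\sum_{a,b}f^{abc}\,\Phi_N(\alpha^b)\big(U(g_a)-1\big).
\end{equation}
These operators are local, with supports in a disc independent of $N$ and $\varepsilon$. We let first $N\to\infty$ and then $\varepsilon\to0$.

In $E^c\Omega$, the terms with $\ell$ are proportional to $\delta^{ab}$ and are removed by $f^{abc}$. By (\ref{three}), $j(\alpha^b)=X^b(\bar z\varphi)\Omega$, which is a smooth vector for $U$. Also $\Ad_{g_a}^{-1}\alpha^b=\alpha^b-\varepsilon\varphi[t^a,\alpha^b]+O(\varepsilon^2)$ in $L^2$. Hence, in norm,
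\begin{equation}
E^c\Omega\to A^c\Omega-C_A\,j\big(t^c\varphi\,d(\bar z\varphi)\big)=(1-P_1)A^c\Omega .
\label{cancel}
\end{equation}
The last equality is Lemma 1. For the adjoint, (\ref{phi}) is needed only at $g=1$, and it gives
\begin{equation}
E^{c*}\Omega\to-f^{abc}X^a(\varphi)\,j\big(t^bd(z\varphi)\big)=-W^c(\varphi,z\varphi)\Omega .
\label{survive}
\end{equation}

The limit (\ref{cancel}) has $c_+=0$. By (\ref{norm}), the limit (\ref{survive}) has $c_-=-\kappa_-^c$. Lemma 5, applied to a diagonal sequence, shows that $(0,-\kappa_-)$ is admissible. Adding $(\kappa_+,\kappa_-)$ gives $(\kappa_+,0)$. \done

\head{The differential equation}

Write (\ref{ward}) for $(0,\kappa_-)$, with $\gamma$ replaced by $\bar\gamma$. For some constant $a_-$,
\begin{equation}
\langle J_-(\gamma,\kappa_-),BU(g)\Omega\rangle=a_-\psi_B(g)\int(\bar\gamma,\rho_z)\,d^2z .
\end{equation}
Next write (\ref{ward}) for $(\kappa_+,0)$, with $g,B,\gamma$ replaced by $g^{-1},B^*,\Ad_g^{-1}\gamma$. Use $\rho(g^{-1})=-\Ad_g^{-1}\rho(g)$ and take the complex conjugate. For some constant $a_+$,
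\begin{equation}
\langle J_+(\gamma,\kappa_+),BU(g)\Omega\rangle=a_+\psi_B(g)\int(\bar\gamma,\rho_{\bar z})\,d^2z .
\end{equation}
For one-forms, define
\begin{equation}
S(\alpha,\alpha')=\int\big[a_+(\overline{\alpha_{\bar z}},\alpha'_{\bar z})+a_-(\overline{\alpha_z},\alpha'_z)\big]\,d^2z .
\end{equation}
The two identities combine into
\begin{equation}
\langle j(\alpha),BU(g)\Omega\rangle=\psi_B(g)\,S(\alpha,\rho).
\label{key}
\end{equation}
Both sides are continuous in $\alpha$ for the $L^2$ norm, so (\ref{key}) holds for all smooth one-forms on $S^2$.

Take $B=1$ and $g=e^{\varepsilon\varphi_1t^a}e^{\varepsilon'\varphi_2t^b}$ in (\ref{key}), differentiate in $\varepsilon$ and $\varepsilon'$ at zero, and contract with $f^{abc}$. The first derivatives of $\psi$ vanish at $g=1$. By Lemma 1, the result is
\begin{equation}
\langle j(\alpha),j(\alpha')\rangle=S(\alpha,\alpha')
\label{pos}
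\end{equation}
for $\alpha'=t^c\varphi_1d\varphi_2$. Such forms span all smooth one-forms. So $S$ is positive semidefinite, which means $a_\pm\geq0$. We set
\begin{equation}
\beta=\pi(a_++a_-),\qquad k=\pi(a_--a_+).
\label{bk}
\end{equation}
Then $\beta\geq|k|$, and (\ref{pos}) with $\alpha=\alpha'=d\chi$ is (\ref{var}).

Under the variation $\delta g=\chi g$, with $\chi$ real, the functionals (\ref{DG}) change by
\begin{equation}
\delta D=\frac1{4\pi}\int(d\chi\wedge*\rho),\qquad \delta\Gamma=\frac1{4\pi}\int(d\chi\wedge\rho).
\end{equation}
Hence $S(d\chi,\rho)=\beta\,\delta D-ik\,\delta\Gamma$. On the other hand, $\delta\psi_B=-\langle X(\chi)\Omega,BU(g)\Omega\rangle$ and $X(\chi)\Omega=j(d\chi)$. So (\ref{key}) becomes
\begin{equation}
\delta\psi_B=(-\beta\,\delta D+ik\,\delta\Gamma)\,\psi_B .
\label{de}
\end{equation}

Integrating (\ref{de}) with $B=1$ around a loop on which $\Gamma$ changes by $2\pi$ shows that $k$ is an integer. Integrating along a path from 1 to $g$ then gives
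\begin{equation}
\psi_B(g)=\langle\Omega,B\Omega\rangle\,\psi_{\beta,k}(g).
\label{sol}
\end{equation}
For $B=1$ this says $\psi=\psi_{\beta,k}$. For general $B$ it says that $B^*\Omega$ is a multiple of $\Omega$. As $\Omega$ is cyclic, $B$ is a scalar, and $U$ is irreducible.

\head{All the listed states occur}

Let $k\in\mathbb Z$ and $\beta\geq|k|$, and define $a_\pm\geq0$ by (\ref{bk}). The function $\psi_{\beta,k}$ is well defined, smooth and Lorentz invariant.

Write $\rho'=dg'g'^{-1}$. From $\rho(g^{-1}g')=\Ad_g^{-1}(\rho'-\rho)$ we obtain
\begin{align}
D(g^{-1}g')&=D(g)+D(g')-\frac1{4\pi}\int(\rho\wedge*\rho'),\\
\Gamma(g^{-1}g')&=\Gamma(g')-\Gamma(g)-\frac1{4\pi}\int(\rho\wedge\rho')\pmod{2\pi}.
\end{align}
These are the Polyakov--Wiegmann identities \cite{PW}. They give
\begin{equation}
\psi_{\beta,k}(g^{-1}g')=\overline{\psi_{\beta,k}(g)}\;\psi_{\beta,k}(g')\;e^{S(\rho,\rho')} .
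\end{equation}
The right side is the scalar product of two exponential vectors in the Bose Fock space over one-forms with scalar product $S$. So $\psi_{\beta,k}$ is positive definite, and its GNS space lies in that Fock space, with $\Omega$ the vacuum.

The Lorentz group acts by second quantization. There are no invariant one-particle vectors. By (a), the matrix elements in every $n$-particle space with $n\geq1$ vanish at infinity. Thus $\psi_{\beta,k}$ is a pure phase. By the previous part, its representation is irreducible, so it belongs to a single sector.

Finally, Lemma 2 shows that $U(g_x)$ tends weakly to $\psi_{\beta,k}(g)\,1$ for $g\in\Sky_c$. So the equivalence class of $U$ determines $\psi_{\beta,k}$ on $\Sky_c$, and by density on Sky. By (\ref{de}) it determines $\beta$ and $k$. This completes the proof of the theorem.

\section{Generalization to Compact Gauge Groups}

A compact connected group is a quotient of $U(1)^r\times K_1\times\cdots\times K_n$ by a finite central subgroup, with each $K_i$ simple and simply connected. Maps from $S^2$ lift to this product, so it is enough to treat the product.

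\claim{Corollary}{The smooth Lorentz-invariant states which belong to a single sector are exactly
\begin{equation}
\psi(g_0,g_1,\ldots,g_n)=\prod_{i=1}^n\psi_{\beta_i,k_i}(g_i),\qquad k_i\in\mathbb Z,\quad\beta_i\geq|k_i|,
\end{equation}
where $g_0$ is the abelian component.}

\pf The abelian part of Sky is central, so it acts trivially by the argument of Section 2. The von Neumann algebra generated by the $i$-th simple part commutes with the other parts. Its centre therefore lies in the centre of $U(\Sky)''$ and is trivial. By the theorem, the restriction of $\psi$ to this part is some $\psi_{\beta_i,k_i}$.

Let $B$ represent an element of the other parts. Its compression to the cyclic subspace of the $i$-th part commutes with that part. So (\ref{sol}) applies, and $\psi$ factorizes.

Conversely, each such product is smooth and invariant, and it is the state of a tensor product of irreducible representations. It equals 1 on the centre of the gauge group and so descends to the quotient. \done

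For $n=0$ this is the abelian result of \cite{BV}. For the gauge group of the Standard Model it leaves one pair $(\beta,k)$ for $SU(2)$ and one for $SU(3)$.

\section{Final Remarks}

The states (\ref{main}) factorize over disjoint regions of the sphere. This is a non-Abelian effect: Lemma 6 rests on $C_A\neq0$, and for $U(1)$ there are invariant pure phases which do not factorize.

To see this, let $\Delta$ be the round Laplacian. For a round disc $O$ with centre $\hat n$ and angular radius $r$, put $\sigma_O(\chi)=\int_O\Delta\chi$. This is Lorentz covariant and is $O(\sin^2r)$. The invariant measure on discs is $dO=d^2\hat n\,dr/\sin^3r$. Hence
\begin{equation}
\psi(e^{i\chi})=\exp\int\big(\cos\sigma_O(\chi)-1\big)\,dO
\end{equation}
converges and defines a smooth invariant state. It is realized by exponential vectors over two copies of $L^2(dO)$, so it is a pure phase by the Fock space argument of Section 6. Its connected four-point function $\int\sigma_O(\chi_1)^2\sigma_O(\chi_2)^2dO$ need not vanish for disjoint supports.

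\head{Remark on colour}

In the sectors (\ref{main}) the centre of $K$ acts trivially, by (\ref{singlet}). In QCD, a sector of non-zero triality thus never contains a smooth invariant state. Moreover, the local observables of spacetime commute with Sky \cite{BV}. If a theory has a unique Lorentz-invariant vector which is smooth for Sky, (\ref{sol}) shows that the Sky charges are uncorrelated with all those observables in that state.

\head{Remark on the Chern--Simons twist}

In \cite{BV}, non-Abelian Sky states were twisted with the Chern--Simons term, whose gauge variation contains $\Gamma$. By the theorem, a phase $e^{ik\Gamma}$ in an invariant state requires an integer $k$ and charge fluctuations of at least
\begin{equation}
\langle Q(\chi)^2\rangle\geq\frac{|k|}{4\pi}\int_{S^2}|\nabla\chi|^2 .
\end{equation}
This has the same form as the bound of Onishi and Fu on the structure factor of a system with a Chern number \cite{OF}.

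\head{Remark on scope}

We have classified invariant states. We have not excluded sectors in which the Lorentz group is implemented without any invariant state, nor invariant states which fail to be smooth. The theorem is also kinematical. Any Yang--Mills theory with a unique Lorentz-invariant vacuum, smooth for Sky, must select values of $\beta$ and $k$, but which values it selects is a question about the dynamics.

\end{document}
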